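# The henselian preparation theorem by counting equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Moret-Bailly's Weierstrass division and preparation theorem over an arbitrary henselian pair $(R,I)$. The Weierstrass polynomial is obtained from a polynomial system that has as many equations as unknowns and visibly has exactly one solution modulo $I$. The definition of a henselian pair lifts this solution, and the whole theorem follows.

## 1. Introduction

Rings are commutative with unit. We write $R[t]_{<d}$ for the polynomials of degree less than $d$. We use the same definitions as [MB, §2].

- A pair $(R,I)$ is *henselian* if, for every étale $R$-algebra $E$, every $R$-algebra map $E\to R/I$ lifts to an $R$-algebra map $E\to R$.
- Call an étale $R[t]$-algebra $A$ a *neighbourhood* if $R\to A/tA$ is bijective. The henselization $R\{t\}$ of $R[t]$ at $(t)$ is the filtered colimit of the neighbourhoods.

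**Theorem** (Moret-Bailly [MB, Theorem 1.1]). *Let $(R,I)$ be a henselian pair and $d\ge 0$. Let $f\in R\{t\}$ have expansion $\sum a_it^i\in R[[t]]$, with $a_d\in R^\times$ and $a_i\in I$ for $i<d$. Then:*

1. *The images of $1,t,\dots,t^{d-1}$ form a basis of the $R$-module $R\{t\}/(f)$.*
2. *Every element of $R\{t\}$ is uniquely of the form $Bf+C$, with $B\in R\{t\}$ and $C\in R[t]_{<d}$.*
3. *There is a unique factorization $f=(t^d+Q)v$, where $v\in R\{t\}^\times$ and $Q\in R[t]_{<d}$ has coefficients in $I$.*

### Previous proofs

For algebraic power series over a field, the theorem is due to Lafon [L]. It was made effective by Alonso, Mora and Raimondo [AMR]; see also [ACH].

Bouthier and Česnavičius [BČ, Proposition 3.1.2] proved it for henselian local rings. They reduce to the noetherian case, and use the structure of quasi-finite schemes over a henselian base together with the formal preparation theorem.

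Alonso and Lombardi [AL] proved a related freeness theorem over henselian local rings, which yields Weierstrass division for algebraic series. They obtain finiteness from border bases and the multivariate Hensel lemma, and freeness from a flatness theorem of de Smit and Lenstra.

The only previous proof that I know for general pairs is Moret-Bailly's. It uses:

- Zariski's main theorem;
- openness of the quasi-finite locus;
- the fibrewise flatness criterion;
- openness of the union of the fibre components along a section of a smooth morphism;
- lifting of idempotents in finite algebras over a henselian pair.

### What is new

The contribution of this note is a proof of the full theorem that uses none of these five results. It also needs no noetherian reduction and no other preparation theorem. Beyond the definitions and the two basic facts on étale algebras recalled in §2, it uses only division by a monic polynomial and Taylor's formula.

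Dividing by a monic polynomial with unknown coefficients, and then solving for those coefficients, is a classical device. It is called *virtual division* in [ACH], where it is traced to Artin, Malgrange and others, and it also appears in [AMR] and [AL]. We apply it to the defining equations of $A/fA$, for a neighbourhood $A$. As in Weil restriction, a solution is then a monic polynomial $P$ together with a homomorphism
$$A/fA\longrightarrow R[t]/(P).$$
This interpretation saves work twice.

- The solution modulo $I$ is evidently unique, so the Jacobian of the system never has to be computed.
- The homomorphism gives both the spanning and the linear independence in assertion 1, so no finiteness or flatness theorem for $R\{t\}/(f)$ is needed.

## 2. Conventions

Throughout, $(R,I)$ is henselian, $\bar R=R/I$ and $H=R\{t\}$. If $F$ is a column of $n$ polynomials in $n$ variables, $F'$ denotes its Jacobian matrix.

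We use two facts on étale algebras [St, Tags 00U2, 00U9, 00T7]. First, they are flat. Second, a $\Lambda$-algebra is étale if and only if it has a presentation
$$\Lambda[X_1,\dots,X_n]/(F_1,\dots,F_n)$$
in which $\det F'$ is invertible. We call this a *square presentation*.

(Finding a square presentation takes only Nakayama's lemma. If $\Lambda[X]/J$ is étale, choose $F_i\in J$ whose classes in $J/J^2$ correspond to the basis $dX_i$. There is $s\in1+J$ with $sJ\subset(F)$, and the algebra is $\Lambda[X,W]/(F,\,sW-1)$.)

The definitions have three immediate consequences.

**(a)** An element $a\in R$ that is invertible modulo $I$ is invertible. Indeed, the map $R[1/a]\to\bar R$ lifts to $R$.

**(b)** By flatness, monic polynomials in $R[t]$ are nonzerodivisors in every neighbourhood $A$, and in $H$. In particular $t$ is one, so $A=R\oplus tA$ gives $A/t^mA=R[t]/(t^m)$ for all $m$. This defines the expansion homomorphisms $A\to H\to R[[t]]$.

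**(c)** If $e\in A$ has invertible constant term, then $A[1/e]$ is again a neighbourhood. Hence every element of $H$ with invertible constant term is invertible.

## 3. Two lemmas

These are forms of the existence and uniqueness statements in Hensel's lemma.

**Lemma 1.** *Let $G=0$ be a system of $N$ polynomial equations over $R$ in $N$ unknowns $Z=(Z_1,\dots,Z_N)$. If it has exactly one solution in every $\bar R$-algebra, then it has a solution in $R$.*

*Proof.* After a translation, the solution in $\bar R$ is $0$. In the algebra $\bar R[Z]/(G)$, both $0$ and the class of $Z$ are solutions, so they are equal. Thus $Z=MG$ for a square matrix $M$ over $\bar R[Z]$. Comparing linear terms gives $1=M(0)G'(0)$ over $\bar R$. Therefore $Z\mapsto0$ defines a map from the étale $R$-algebra $R[Z][1/\det G']/(G)$ to $\bar R$. Since $(R,I)$ is henselian, this map lifts to $R$. ∎

**Lemma 2.** *Let $A$ be a neighbourhood and $T$ a quotient ring of $H$. Any two $R[t]$-algebra maps $A\to T$ are equal.*

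*Proof.* Take a square presentation $A=R[t][X]/(F)$, and let $x,y\in T^n$ be the two images of $X$. Since $A=R+tA$, we have $x\equiv y \pmod{tT}$. Taylor's formula gives
$$0=F(y)-F(x)=M\,(y-x)$$
for a matrix $M\equiv F'(x)\pmod{tT}$. Now $\det F'(x)$ is a unit, and $1+tT\subset T^\times$ by (c). So $M$ is invertible and $x=y$. ∎

## 4. Proof of the theorem

If $d=0$, then $f$ is a unit by (c) and all three assertions are clear. Assume $d\geq1$.

Choose a neighbourhood $A_0$ and an element of it that maps to $f$. We denote this element, and its images, by $f$ as well. By (b),
$$f=a_0+\dots+a_{d-1}t^{d-1}+t^de,$$
where $e\in A_0$ has constant term $a_d$. By (c) we may assume that $e$ is invertible in $A_0$.

The ring $H$ is the filtered colimit of the neighbourhoods $A$ equipped with a map from $A_0$, and we consider only these. For each of them,
$$A/(IA+fA)=A/(IA+t^dA)=\bar R[t]/(t^d). \tag{i}$$

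**Claim.** *For each such $A$ there are a polynomial $P=t^d+Q$, where $Q\in R[t]_{<d}$ has coefficients in $I$, and an $R[t]$-algebra map $\varphi\colon A\to R[t]/(P)$ with $\varphi(f)=0$.*

*Proof of the claim.* Take a square presentation of $A$ and a polynomial $F_0$ representing $f$. Then
$$A/fA=R[t][X_1,\dots,X_n]/(F_0,F_1,\dots,F_n).$$
For an $R$-algebra $R'$, we look for $Q,Y_1,\dots,Y_n\in R'[t]_{<d}$ such that
$$F_j(t,Y_1,\dots,Y_n)\equiv0\pmod{t^d+Q}\qquad(j=0,1,\dots,n). \tag{ii}$$

Regard the $(n+1)d$ coefficients of $Q,Y_1,\dots,Y_n$ as unknowns. Since $t^d+Q$ is monic, the remainder of each left-hand side has $d$ coefficients, which are polynomials over $R$ in the unknowns and do not depend on $R'$. So (ii) is a system of $(n+1)d$ equations over $R$ in $(n+1)d$ unknowns.

Each class in $R'[t]/(t^d+Q)$ has a unique representative of degree less than $d$. A solution of (ii) in $R'$ is therefore the same thing as a polynomial $Q\in R'[t]_{<d}$ together with an $R[t]$-algebra map
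$$A/fA\longrightarrow R'[t]/(t^d+Q),\qquad X_i\longmapsto Y_i .$$

Suppose that $IR'=0$. By (i), such a map is the same as an $R[t]$-algebra map
$$\bar R[t]/(t^d)\longrightarrow R'[t]/(t^d+Q).$$
There is at most one such map. It exists if and only if $t^d+Q$ divides $t^d$, that is, if and only if $Q=0$.

Thus (ii) has exactly one solution in every $\bar R$-algebra, and this solution has $Q=0$. By Lemma 1, (ii) has a solution in $R$. It reduces modulo $I$ to the solution in $\bar R$, so its $Q$ has coefficients in $I$. This proves the claim.

**Preparation.** Take any $A$, with $P$ and $\varphi$ as in the claim. By Lemma 2, the canonical map $A\to H/PH$ equals the composite
$$A\xrightarrow{\ \varphi\ }R[t]/(P)\longrightarrow H/PH. \tag{iii}$$
Since $\varphi(f)=0$, we get $f=Pv$ for some $v\in H$. Comparing coefficients of $t^d$ modulo $I$ shows that the constant term of $v$ is congruent to $a_d$. So $v\in H^\times$ by (a) and (c). This proves existence in assertion 3. It also shows that $PH=fH$, whichever $A$ we took, and by (b) that $f$ is a nonzerodivisor in $H$.

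**The basis.** Every element of $H$ comes from some $A$. By (iii), it is congruent modulo $PH=fH$ to an element of $R[t]_{<d}$. So $1,t,\dots,t^{d-1}$ span $H/fH$.

If $C\in R[t]_{<d}$ lies in $fH$, then it lies in $fA$ for some $A$. Applying the corresponding $\varphi$ shows that $P$ divides $C$ in $R[t]$. Since $P$ is monic of degree $d$, we get $C=0$. This proves assertion 1.

**Division and uniqueness.** Assertion 2 follows from assertion 1 because $f$ is a nonzerodivisor. Finally, as in [MB], any factorization $f=(t^d+Q)v$ as in assertion 3 gives a division
$$t^d=v^{-1}f-Q.$$
So $v$ and $Q$ are unique by assertion 2. ∎

**Remark.** The henselian hypothesis is used only through its definition, in (a) and in Lemma 1. Henselian pairs can also be characterized by lifting idempotents or factorizations [St, Tag 09XD], and the usual proof of the equivalence involves Zariski's main theorem. That equivalence is not used here.
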